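\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,booktabs,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\rk}{rk}
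\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[Topology of split real Kac--Moody groups]
{Cohomology and higher homotopy groups\\ of split real Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A split real Kac--Moody group has the weak homotopy type of its maximal
compact subgroup \(K\), but in indefinite type this homotopy type has
been computed only in low degrees. For every symmetrizable generalized
Cartan matrix we determine the rational cohomology of \(BK\) in all
degrees. Each conjugacy class of involutions in the Weyl group
contributes the cohomology of its centralizer, with coefficients in a
module of multiples of a Pfaffian. The cohomology ring is finitely
generated. For the series \(E_n\) we also compute the integral homotopy
groups through degree thirteen, where the previous range ended at six.
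The spinor representation compares this series with the Bott tower of
classical groups; in particular it identifies \(\pi_kK(E_{10})\) with
\(\pi_kSO(32)\) for \(4\le k\le13\). Finally, \(BK(E_n)\) is formal,
and the total rank of its homotopy groups is infinite exactly when
\(n\ge10\).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Split real Kac--Moody groups are assembled from finite-dimensional Levi
subgroups whose topology is classical. Much less is known about the
assembled group, even for the hyperbolic diagram \(E_{10}\) that occurs
in supergravity. Its Bruhat cells have nonzero boundaries, so counting
cells does not compute homology. In this paper we determine the rational
characteristic classes of these groups in every degree, and we compute
the higher homotopy groups of the series \(E_n\) through degree thirteen.

Fix a symmetrizable generalized Cartan matrix with finite index set
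\(\Delta\) and Weyl group \(W\). Let \(G\) be the algebraically simply
connected split real Kac--Moody group, with its Kac--Peterson topology.
We study the fixed group
\[
 K=G^\theta
\]
of the Cartan--Chevalley involution. It is called the maximal compact
subgroup, although it is compact only in finite type, and \(K\to G\) is
a weak equivalence. We abbreviate \(K_n=K(E_n)\).

Harring and K\"ohl computed \(\pi_1K\) for every symmetrizable diagram
\cite{HK}. K\"ohl then took up the higher homotopy groups, singling out
the series \(E_n\). He showed that \(\pi_kK_n\cong\pi_kSO(16)\) for
\(n\ge8\) and \(k\le6\), and left the higher degrees open
\cite[Section~3]{Koehl}.

\subsection*{Main results}

There are three main results. First, Theorem~\ref{thm:all-degree} gives,
in every symmetrizable type,
\begin{equation}\label{eq:main}
 H^m(BK;\Q)\cong\bigoplus_{[c]}\ \bigoplus_{s+t=m}
 H^s\bigl(C_W(c);\cE_c^t\bigr).
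\end{equation}
The sum runs over the conjugacy classes of elements \(c\in W\) with
\(c^2=1\), and the graded modules \(\cE_c\) are described below. By
Corollary~\ref{cor:strata} the ring is finitely generated, and its
irreducible components correspond to the maximal classes of involutions.

Second, Theorem~\ref{thm:integral} computes \(\pi_kK_n\) integrally for
all \(n\ge8\) and \(7\le k\le13\). Let \(\cG_8\subset\dots\subset\cG_{16}\)
be the Bott tower
\begin{equation}\label{eq:tower}
\begin{split}
 O(16)\subset O(16)^2\subset O(32)&\subset U(32)\subset Sp(32)\\
 &\subset Sp(32)^2\subset Sp(64)\subset U(128)\subset O(256).
\end{split}
\end{equation}
Then
\begin{equation}\label{eq:homotopy}
 \pi_kK_n\cong\pi_k\cG_{\min(n,\,k+3)}\qquad(n\ge8,\ 5\le k\le13).
\end{equation}
The comparison is made by the spinor representation, which gives
commutative squares of Bott maps
\begin{equation}\label{eq:square}
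\begin{tikzcd}[column sep=large]
 K_{n-1}/K_{n-2}\arrow[r]\arrow[d]&\Omega(K_n/K_{n-1})\arrow[d]\\
 \cG_{n-1}/\cG_{n-2}\arrow[r]&\Omega(\cG_n/\cG_{n-1}).
\end{tikzcd}
\end{equation}
Bott periodicity controls the lower arrow, and the lifted Bruhat cells
control the upper one.

Third, the terms with \(s>0\) in \eqref{eq:main} vanish in type \(E_n\).
Hence \(BK_n\) is formal with even rational cohomology
(Theorem~\ref{thm:formal}). Corollary~\ref{cor:series} gives a closed
Poincar\'e series for even \(n\), including \(n=10\), and
Theorem~\ref{thm:hyperbolic} shows that \(\pi_*K_n\otimes\Q\) is
infinite-dimensional exactly for \(n\ge10\).

We do not determine the integral groups for \(k\ge14\), nor a closed
formula for their ranks. Formula \eqref{eq:homotopy} is false for
\((n,k)=(10,15)\); see Remark~\ref{rem:sharp}.

\subsection*{The local coefficient module}

The roots negated by an involution \(c\) generate a finite-dimensional
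split semisimple algebra, with Cartan decomposition
\(\fg_c=\fk_c\oplus\fp_c\). Let \(K_c\) be the maximal compact subgroup
of the corresponding Levi subgroup of \(G\), and let \(\pf_c(x)\) be the
Pfaffian of \(\operatorname{ad}x\) on \(\fp_c\), for \(x\in\fk_c\). Then
\begin{equation}\label{eq:module}
 \cE_c\otimes\R=\bigl(\pf_c\cdot\R[\fk_c]^{K_c^0}\bigr)^{K_c},
\end{equation}
where linear forms have degree two. The group \(K_c\) contains all sign
elements of the split torus and is usually disconnected. These signs
affect the answer. For a reflection, \(\cE_c\) is \(x\Q[x]\) if they all
centralize the root circle, and it is \(x^2\Q[x^2]\) otherwise.

\subsection*{Relation to previous work}

For unitary forms of complex Kac--Moody groups, the decomposition of the
classifying space over spherical Levi subgroups is due to Kitchloo
\cite{Kit98,BK}, who also proved collapse of the associated spectral
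sequence and homological stability for the complex series \(E_n\)
\cite{Kit26}. Section~\ref{sec:cells} gives the real versions of the
first two statements. In the complex case the resulting higher limits
have been computed in small rank \cite{ZGR}. The new ingredient in the
split real case is the extension property in
Proposition~\ref{prop:extension}. The passage from that property to
centralizers is modelled on L\"uck's equivariant Chern character
\cite{Lueck}, and Corollary~\ref{cor:strata} is an analogue of Quillen's
stratification \cite{Quillen}.

The spinor representation of \(\fk(E_{10})\) was found in
\cite{DKN,dBHP}. It was generalized by Hainke--K\"ohl--Levy \cite{HKL}
and integrated by Ghatei--Horn--K\"ohl--Wei\ss{} \cite{GHKW}. In the
appendix to \cite{HKL}, Horn and K\"ohl found that the images of the Lie
algebras \(\fk(E_n)\) follow Cartan--Bott periodicity. Our contribution
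is that these representations compute homotopy groups of the Kac--Moody
groups themselves. The lifted Bruhat cells that we use were studied in
finite type by Patr\~ao--Sandoval \cite{PS}. The affine flag variety is
described by a theorem of Quillen \cite{Mitchell}, which we use for
\(E_9\).

\section{Bruhat cells and Levi coefficients}\label{sec:cells}

For \(i\in\Delta\), let \(r_i(t)\in K\) be the rotation through the angle
\(t\) in the \(i\)-th copy of \(SL_2(\R)\). The elements \(r_i(\pi)\)
generate the sign group \(M\cong(\Z/2)^\Delta\), and \(r_i(\pi/2)\) lifts
the simple reflection \(s_i\). For \(J\subset\Delta\), let \(K_J^0\) be
generated by the circles \(r_j\), \(j\in J\), and put \(K_J=MK_J^0\).
Write \(W^J\) for the set of minimal representatives of \(W/W_J\), and
\(\cS\) for the poset of spherical subsets, those with \(W_J\) finite.
For \(J\in\cS\) the group \(K_J\) is a compact Lie group.

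We use the following facts from \cite[Sections~3--4 and Appendix~A]{HK}.
The inclusion \(K\to G\) is a weak equivalence. The space \(K/K_J\) is
the partial flag variety of type \(J\). It is a CW complex with one cell
for each \(w\in W^J\), and a reduced word \(w=s_{i_1}\cdots s_{i_p}\)
gives the characteristic map
\begin{equation}\label{eq:cell}
 [0,\pi]^p\longrightarrow K/K_J,\qquad
 (t_1,\dots,t_p)\longmapsto r_{i_1}(t_1)\cdots r_{i_p}(t_p)K_J.
\end{equation}
The finite cover \(K\) of \(K/M\) is therefore a connected CW complex of
finite type. Since the maps \eqref{eq:cell} lift to \(K\), it is also a
free \(K_J\)-CW complex. Thus \(K\to K/K_J\) and \(K\to K/K_J^0\) are
principal bundles; compare \cite[Proposition~2.1]{Koehl}.

\begin{lemma}\label{lem:hocolim}
The map \(\hocolim_{J\in\cS}BK_J\to BK\) is a weak equivalence.
\end{lemma}

\begin{proof}
The source is weakly equivalent to the Borel construction on
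\(B=\hocolim_JK/K_J\), so it suffices to contract \(B\). Let \(B_p\) be
the homotopy colimit of the \(p\)-skeleta. Then \(B_0=|\cS|\) is a cone.
Let \(\ell(w)=p>0\), and let \(D\) be the right descent set of \(w\),
which is nonempty and spherical. The cell \(w\) of \(K/M\) maps
homeomorphically to a cell of \(K/K_J\) if \(J\cap D=\varnothing\), and
into the \((p-1)\)-skeleton otherwise. Hence \(B_p\) is obtained from
\(B_{p-1}\) by attaching, for each such \(w\), a copy of
\([0,\pi]^p\times|\cS|\) along
\[
 \partial[0,\pi]^p\times|\cS|\ \cup\ [0,\pi]^p\times|\cS_D|,
 \qquad \cS_D=\{J\in\cS:J\cap D\ne\varnothing\}.
\]
The inclusions \(J\supset J\cap D\subset D\) contract \(|\cS_D|\). Each
inclusion \(B_{p-1}\subset B_p\) is therefore a homotopy equivalence.
\end{proof}

\begin{lemma}\label{lem:collapse}
The spectral sequence
\[
 E_2^{s,t}={\lim_{J\in\cS}}^sH^t(BK_J;\Q)\Longrightarrow H^{s+t}(BK;\Q)
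\]
collapses. If \(E_2^{s,*}=0\) for \(s>0\), then \(BK\) is formal.
\end{lemma}

\begin{proof}
For a compact Lie group \(H\), the Chern--Weil map from
\(\R[\mathfrak h]^H\), with zero differential, to the simplicial de Rham
algebra of the nerve of \(H\) is a quasi-isomorphism of commutative
differential graded algebras, natural in \(H\) \cite{Dupont}. Polynomial
forms carry homotopy colimits to homotopy limits. By
Lemma~\ref{lem:hocolim}, a real model for \(BK\) is therefore the
homotopy limit of the algebras \(H^*(BK_J;\R)\) with zero differential.
This proves collapse over \(\R\), and hence over \(\Q\). If the higher
limits vanish, the map from the limit to the homotopy limit is a
quasi-isomorphism of algebras. Formality descends from \(\R\) to \(\Q\)
\cite{HS}, because \(BK\) is simply connected and of finite type.
\end{proof}

\section{The Pfaffian modules}\label{sec:pfaffian}

Let \(P\subset W\) be a finite parabolic subgroup, that is, a conjugate
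of some \(W_J\) with \(J\in\cS\). Its root spaces generate a split
semisimple algebra \(\fg_P=\fk_P\oplus\fp_P\), and its coroots span a
split Cartan subalgebra \(\fa_P\subset\fp_P\). Let \(K_P\) be generated
by \(M\) and the root circles of \(P\). Put
\[
 F(P)=H^*(BK_P;\Q),\qquad\text{so that}\qquad
 F(P)\otimes\R=\R[\fk_P]^{K_P}.
\]
A lift of \(w\in W\) induces an isomorphism \(F(P)\to F(wPw^{-1})\).
It does not depend on the lift, and it is the identity for \(w\in P\).

Let \(F(\partial P)\) be the algebra of families \(f_Q\in F(Q)\), indexed
by the parabolic subgroups \(Q\subsetneq P\), that are compatible with
restriction and with conjugation by \(P\). Define
\[
 \cE(P)=\ker\bigl(F(P)\to F(\partial P)\bigr).
\]
In particular \(\cE(1)=\Q\). For the rest of this section we fix
\(P\ne1\) and omit its subscript on Lie algebras. We use the standard
conjugacy theorems for real reductive groups
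\cite[Chapters~VI--VII]{Knapp}. Call \(x\in\fk\) \emph{singular} if its
centralizer \(\fp^x\) in \(\fp\) is nonzero.

\begin{lemma}\label{lem:singular}
Every family \((f_Q)\in F(\partial P)\otimes\R\) is obtained by
restriction from a \(K_P\)-invariant function \(f\) on the singular set.
A subspace of \(\fk\) that centralizes a nonzero vector of \(\fp\) is
conjugate into some \(\fk_Q\) with \(Q\ne P\); in particular \(f\) is
polynomial on it.
\end{lemma}

\begin{proof}
The centralizer in \(K_P\) of a subspace of \(\fa\) is \(K_Q\), where
\(Q\) is the pointwise stabilizer of that subspace in \(P\). Every
abelian subspace of \(\fp\) is conjugate into \(\fa\). This proves the
conjugacy assertion.

For singular \(x\), choose a maximal abelian subspace \(\fb\subset\fp^x\)
and \(g\in K_P\) with \(g\fb\subset\fa\). The pointwise stabilizer \(Q\)
of \(g\fb\) is proper, and \(gx\in\fk_Q\). Put \(f(x)=f_Q(gx)\).
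Let \((\fb',g',Q')\) be another choice. Maximal abelian subspaces of
\(\fp^x\) are conjugate under the centralizer of \(x\), so some
\(u\in K_P\) carries \((gx,g\fb)\) to \((g'x,g'\fb')\). As both subspaces
lie in \(\fa\), we may write \(u=\dot wz\), where \(\dot w\) lifts an
element of \(P\) and \(z\in K_Q\). Then
\[
 f_{Q'}(g'x)=f_{Q'}(\dot wzgx)=f_Q(zgx)=f_Q(gx).
\]
Thus \(f\) is well defined and invariant. If \(x\in\fk_{Q_0}\) with
\(Q_0\ne P\), choose \(\fb\) to contain the fixed space \(\fa^{Q_0}\),
and choose \(g\in K_{Q_0}\). Then \(Q\subset Q_0\) and
\(f(x)=f_{Q_0}(x)\).
\end{proof}

The algebras \(\fk\) and \(\fg\) have equal rank exactly when \(P\)
contains an element acting as \(-1\) on \(\fa\). In that case the roots
of a Cartan subalgebra \(\ft\subset\fk\) are compact or noncompact, and
this distinction is a \(\Z/2\)-grading of the root lattice. The singular
set of \(\ft\) is the union of the kernels of the noncompact roots. The
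Pfaffian \(\pf\) restricts, up to a scalar, to the product of the
positive noncompact roots.

\begin{lemma}\label{lem:rank-two}
In the equal-rank case, let \(f\) be a function on the singular set of
\(\ft\). Suppose that it is polynomial on each noncompact root
hyperplane and invariant under the reflections in compact roots. Then it
extends to a polynomial on \(\ft\).
\end{lemma}

\begin{proof}
The function \(f\) lies in the total ring of fractions of the reduced
ring \(A=\R[\ft]/(\pf)\). Since \(A\) is Cohen--Macaulay, it suffices to
show that \(f\) lies in the localization of \(A\) at each prime of height
one. This is clear for a prime lying on only one hyperplane. Any other
such prime is the ideal of a subspace \(\ft'\) of codimension two, and
the roots vanishing on \(\ft'\) form a graded root system \(\Psi\) of
rank two. We need a polynomial that agrees with \(f\) on the noncompact
hyperplanes of \(\Psi\).

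Inspection of the three nontrivial gradings of each rank-two system
leaves the following cases, in suitable linear coordinates \(x,y\) on
\((\ft')^\perp\). The noncompact hyperplanes are the components of
\(uv=0\), and \(\Gamma\) is a group generated by compact reflections.
\[
\begin{array}{lccl}
\toprule
\text{noncompact hyperplanes}&u&v&\Gamma\\
\midrule
\text{two}&x&y&1\\
\text{three, }\Psi=B_2&xy&x+y&\langle x\leftrightarrow y\rangle\\
\text{four, }\Psi=G_2&x^2-3y^2&3x^2-y^2&
 \langle x\mapsto-x,\ y\mapsto-y\rangle\\
\bottomrule
\end{array}
\]
In each row \(u\) and \(v\) are invariant, and \(\Gamma\) is transitive
on the components of \(u=0\). On one such component, either \(v\) is a
linear coordinate transverse to \(\ft'\), or it is a nonzero multiple of
the square of such a coordinate and an element of \(\Gamma\) reverses
that coordinate. Hence \(f=a(v)\) on \(u=0\), for a polynomial \(a\) with
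coefficients in \(\R[\ft']\). In the same way \(f=b(u)\) on \(v=0\).
Restriction to \(\ft'\) gives \(a(0)=b(0)\), and \(a(v)+b(u)-a(0)\) is
the required polynomial.
\end{proof}

\begin{proposition}\label{prop:extension}
The sequence
\begin{equation}\label{eq:exact}
 0\longrightarrow\cE(P)\longrightarrow F(P)\longrightarrow F(\partial P)
 \longrightarrow0
\end{equation}
is exact. If \(-1\notin P\), then \(\cE(P)=0\). If \(-1\in P\), then
\(\cE(P)\otimes\R=(\pf\cdot\R[\fk]^{K_P^0})^{K_P}\).
\end{proposition}

\begin{proof}
We may extend scalars to \(\R\). Let \(\ft\) be a Cartan subalgebra of
\(\fk\), and let \(N\) be the finite group induced on it by its
normalizer in \(K_P\). Chevalley restriction identifies
\(\R[\fk]^{K_P}\) with \(\R[\ft]^N\). Given a compatible family, take the
function \(f\) of Lemma~\ref{lem:singular}.

If \(-1\notin P\), then \(\ft\) centralizes a nonzero vector of \(\fp\).
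Every element of \(\fk\) is singular, and \(f|_\ft\in\R[\ft]^N\). Thus
restriction is bijective.

If \(-1\in P\), each noncompact root hyperplane centralizes a nonzero
vector of \(\fp\). Lemma~\ref{lem:rank-two} gives a polynomial extension
of \(f\) to \(\ft\), which we average over \(N\). The resulting invariant
polynomial on \(\fk\) agrees with \(f\) on the whole singular set. The
kernel of restriction consists of the invariants vanishing on that set.
These are the invariants divisible on \(\ft\) by the square-free
polynomial \(\pf\). Since \(\pf\) is \(K_P^0\)-invariant, the quotient
extends to a \(K_P^0\)-invariant polynomial on \(\fk\).
\end{proof}

\section{The all-degree cohomology formula}\label{sec:formula}

We count the identity as an involution. The smallest parabolic subgroup
\(P_c\) containing an involution \(c\) is finite, and \(c\) acts as
\(-1\) on \(\fa_{P_c}\). The map \(c\mapsto P_c\) is a bijection onto the
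finite parabolic subgroups containing \(-1\) \cite{Richardson}. In
particular the normalizer of \(P_c\) is \(C_W(c)\). Put
\[
 \cE_c=\cE(P_c),\qquad \rk c=\dim\fa_{P_c},
\]
and write \(c\le c'\) if \(P_{c'}\) contains a conjugate of \(c\).
Proposition~\ref{prop:extension} gives \eqref{eq:module}.

The lifts of elements of \(C_W(c)\) permute the finitely many Chevalley
vectors \(\pm e_\alpha\) of \(\fg_c\). Hence \(C_W(c)\) acts on
\(F(P_c)\) through a finite quotient. By averaging, we may choose graded
projections \(\operatorname{pr}_c:F(P_c)\to\cE_c\) compatible with
conjugation by \(W\).

\begin{lemma}\label{lem:splitting}
For every finite parabolic subgroup \(P\), the map
\[
 F(P)\longrightarrow F'(P):=\Bigl(\prod_{c\in P,\ c^2=1}\cE_c\Bigr)^P,
 \qquad f\longmapsto\bigl(\operatorname{pr}_c(f|_{P_c})\bigr)_c,
\]
is an isomorphism. It commutes with restriction and conjugation.
\end{lemma}

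\begin{proof}
The compatibilities follow from the definition, restriction for \(F'\)
being the omission of coordinates. A compatible family in
\(F'(\partial P)\) is the same as a \(P\)-invariant tuple indexed by the
involutions with \(P_c\subsetneq P\). Thus \(F'(P)\to F'(\partial P)\) is
surjective. Its kernel is \(\cE_c\) if \(P=P_c\) and is zero otherwise,
so it is \(\cE(P)\). By induction on the rank,
\(F(\partial P)\to F'(\partial P)\) is an isomorphism. Now compare with
\eqref{eq:exact}.
\end{proof}

\begin{theorem}\label{thm:all-degree}
For every symmetrizable generalized Cartan matrix and every \(m\),
\[
 H^m(BK;\Q)\cong\bigoplus_{[c]}\ \bigoplus_{s+t=m}
 H^s\bigl(C_W(c);\cE_c^t\bigr),
\]
where \([c]\) runs over the conjugacy classes of involutions of \(W\).
The terms with fixed \((s,t)\) add up to the group \(E_2^{s,t}\) of
Lemma~\ref{lem:collapse}.
\end{theorem}

\begin{proof}
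By Lemma~\ref{lem:splitting}, the higher limits are the cohomology groups
of the complex
\[
 C^s=\prod_{J_0\subsetneq\dots\subsetneq J_s}F'(W_{J_0}).
\]
Let \(\Sigma\) be the Davis complex, the order complex of the poset of
cosets \(wW_J\) with \(J\in\cS\). The chains above represent its
\(W\)-orbits of simplices, with stabilizers \(W_{J_0}\). An element of
\(C^s\) is therefore an equivariant function that assigns an element of
\(\cE_c\) to each pair consisting of an involution \(c\) and an
\(s\)-simplex fixed by \(c\). Sorting by conjugacy classes gives an
isomorphism of complexes
\[
 C^*\cong\bigoplus_{[c]}
 \operatorname{Hom}_{C_W(c)}\bigl(C_*(\Sigma^c;\Q),\cE_c\bigr).
\]
The space \(\Sigma\) has an invariant complete CAT(0) metric
\cite[Chapter~12]{Davis}, so \(\Sigma^c\) is contractible. The
centralizer acts on it with finite stabilizers. Hence
\(C_*(\Sigma^c;\Q)\) is a projective resolution of \(\Q\) over
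\(\Q[C_W(c)]\), and Lemma~\ref{lem:collapse} completes the proof.
\end{proof}

\begin{corollary}\label{cor:strata}
The algebra \(H^*(BK;\Q)\) is finitely generated. Its quotient by the
nilradical is \(R=\lim_JH^*(BK_J;\Q)\). The variety \(\Spec(R\otimes\C)\)
is a union of closed irreducible subsets \(Z_c\), indexed by the classes
of involutions, with
\[
 \dim Z_c=\rk c,\qquad Z_c\cap Z_{c'}=\bigcup_{c''\le c,\ c''\le c'}Z_{c''}.
\]
Its irreducible components are the \(Z_c\) with \(c\) maximal.
\end{corollary}

\begin{proof}
Normalize \(\pf_c^2\) to be the top Pontryagin class of \(\fp_c\). It is
a \(C_W(c)\)-invariant element of \(\cE_c\). By Lemma~\ref{lem:splitting}
there is \(\varepsilon_c\in R\) with this coordinate on the class of
\(c\) and with all other coordinates zero. It restricts to \(\pf_c^2\)
on \(\fk_c\), and to zero on \(\fk_{c'}\) unless \(c\le c'\).

Let \(\ft_P\) be a Cartan subalgebra of \(\fk_P\). If \(-1\notin P\), it
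is conjugate into some \(\ft_Q\) with \(Q\subsetneq P\). If \(-1\in P\),
the same holds for each hyperplane on which the Pfaffian vanishes. By
induction, every \(x\in\ft_P\otimes\C\) is conjugate to a point of some
\(\ft_{P_c}\otimes\C\), with \(c\in P\), at which \(\pf_c\ne0\). If
\(x\ne0\), then \(c\ne1\). The finitely many homogeneous classes
\(\varepsilon_c\), \(c\ne1\), therefore vanish simultaneously only at the
origin. It follows that every \(F(P)\) is a finite module over the
algebra they generate, and so is every higher limit. Finite generation
follows from the multiplicative spectral sequence of
Lemma~\ref{lem:collapse}. The positive columns give a nilpotent ideal,
and \(R\) is reduced.

Let \(Z_c\) be the image of the finite map
\(\ft_{P_c}\otimes\C\to\Spec(R\otimes\C)\). Since
\(R\subset\prod_JF(W_J)\) is a finite extension, these images cover. The
previous paragraph shows that each point of \(Z_c\) lies in some
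\(Z_{c''}\) with \(c''\le c\) and is not a zero of \(\varepsilon_{c''}\).
If this point also lies in \(Z_{c'}\), then \(c''\le c'\). This proves
the intersection formula and the last assertion.
\end{proof}

\begin{example}
Take the simply laced diagram given by the complete graph on \(n\ge3\)
nodes, and put \(b=\binom{n-1}2\). The only nontrivial class of
involutions is that of the reflections, with \(\cE_c=x^2\Q[x^2]\). By
\cite{Brink}, the centralizer is an extension of a free group of rank
\(b\) by a Coxeter group. Coxeter groups are rationally acyclic, so the
Poincar\'e series of \(BK\) is
\[
 1+\frac{(1+bt)\,t^4}{1-t^4}.
\]
Thus the terms with \(s>0\) in \eqref{eq:main} do occur.
\end{example}

\section{The Bott comparison and the integral homotopy groups}
\label{sec:bott}

Label the diagram \(\Delta_n\) of \(E_n\) by the chain \(1,2,\dots,n-1\)
together with a node \(0\) joined to \(3\). Write \(W_n\) for its Weyl
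group, and put \(X_n=K_n/K_{n-1}\). This is a double cover of the partial
flag variety of type \(\Delta_{n-1}\); its deck transformation is right
multiplication by \(r_{n-1}(\pi)\).

\subsection{A suspension subcomplex}

Let \(n\ge9\) and \(r=r_{n-1}\). This circle centralizes \(K_{n-2}\), and
\(r(\pi)\) normalizes \(K_{n-1}\). We therefore have a pointed map
\begin{equation}\label{eq:bott-map}
 b_n:X_{n-1}\to\Omega X_n,\qquad
 b_n(gK_{n-2})(t)=r(-t)\,g\,r(t)K_{n-1}\quad(0\le t\le\pi).
\end{equation}

\begin{lemma}\label{lem:suspension}
If \(X_{n-1}\) is \((n-4)\)-connected, then
\(b_n:\pi_{k-1}X_{n-1}\to\pi_kX_n\) is bijective for \(k\le2n-7\) and
surjective for \(k=2n-6\). In particular \(X_n\) is \((n-3)\)-connected.
\end{lemma}

\begin{proof}
Replacing \(r(-t)\) by \(r(-\lambda t)\), \(0\le\lambda\le1\), deforms
the adjoint of \(b_n\) to the map
\[
 j:SX_{n-1}\longrightarrow X_n,\qquad (gK_{n-2},t)\longmapsto g\,r(t)K_{n-1},
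\]
on the unreduced suspension. Put \(J=\Delta_{n-1}\), \(J'=\Delta_{n-2}\),
\(s=s_{n-1}\), and \(s'=s_{n-2}\). The minimal coset representatives in
\(W_JsW_J\) are the elements \(us\) with \(u\in W_{n-1}^{J'}\). By
\eqref{eq:cell} and the relation
\(r_{n-2}(\pi)r(t)=r(-t)r_{n-2}(\pi)\), the map \(j\) carries the
suspensions of the two cells over \(u\) to the two cells over \(us\). It
carries the poles to the two vertices. Hence \(j\) is a homeomorphism
onto a subcomplex. Every other cell lies over an element of \(W_n^J\)
whose reduced words contain \(s\) at least twice.

For \(n\ge4\), let \(\lambda_n\) be the least length of a reduced word of
an element of \(W_n^J\) in which \(s\) occurs at least twice. A suffix of
such a word again represents an element of \(W_n^J\), so a shortest word
has the form \(sus\) with \(u\in W_J\). Here \(u\) is not a single
letter, since the word would then be nonreduced or equal to \(usu\).
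Thus \(\lambda_4\ge4\). For \(n\ge5\), the reflection \(s\) commutes with
\(W_{J'}\), so \(u\in W_{n-1}^{J'}\). If \(s'\) occurred only once in
\(u\), then \(u=vs'\) with \(v\in W_{J'}\), and \(sus=vs'ss'\) would not
be minimal. Hence \(\lambda_n\ge\lambda_{n-1}+2\), and
\(\lambda_n\ge2n-4\).

It follows that \(j\) is bijective on \(\pi_k\) for \(k\le2n-6\). The
Freudenthal theorem gives the stated range.
\end{proof}

\subsection{The spinor comparison}

Let \(\widetilde K_n\to K_n\) be the spin double cover. It is the
universal cover \cite[Proposition~4.9]{HK}, and it is the universal group
of the amalgam of its rank-two subgroups \(\Spin(3)\) and
\((\Spin(2)\times\Spin(2))/\{\pm1\}\) \cite[Theorem~A]{GHKW}. Suppose
that orthogonal operators \(\gamma_i\) satisfy \(\gamma_i^2=-1\),
anticommute for adjacent nodes, and commute otherwise. Sending the lift
of \(r_i(t)\) to \(\exp(t\gamma_i/2)\) then defines a representation of
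\(\widetilde K_n\). It is continuous because it is continuous on every
closed cell.

\begin{construction}
Consider the real algebra with generators \(\gamma_0,\dots,\gamma_7\) and
these relations. The four anticommuting pairs
\[
 (\gamma_1,\gamma_2),\quad(\gamma_0,\gamma_1\gamma_3),\quad
 (\gamma_0\gamma_4,\gamma_5),\quad(\gamma_0\gamma_4\gamma_6,\gamma_7)
\]
commute with one another. They identify the algebra with
\(\mathbb H\otimes M_2(\R)\otimes M_2(\R)\otimes\mathbb H=M_{16}(\R)\).
Let it act on the first factor of \(V=\R^{16}\otimes\R^{16}\), with an
inner product invariant under the finite group generated by the
\(\gamma_i\). Choose nine anticommuting symmetric involutions
\(f_1,\dots,f_9\) of the second factor, and set
\[
 \gamma_8=\gamma_0\gamma_4\gamma_6\otimes f_1,\qquad
 \gamma_{8+j}=1\otimes f_jf_{j+1}\quad(1\le j\le8).
\]
The operators \(\gamma_0,\dots,\gamma_{16}\) satisfy the relations of
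\(\Delta_{17}\). For \(7\le n\le16\), let \(\cG_n\) be the centralizer of
\(\gamma_{n+1},\dots,\gamma_{16}\) in \(O(V)\). The spinor representation
maps \(\widetilde K_n\) to \(\cG_n\). For \(n\ge8\) it induces
\[
 \rho_n:X_n\longrightarrow Y_n:=\cG_n/\cG_{n-1}.
\]
Formula \eqref{eq:bott-map}, with \(\exp(t\gamma_{n-1}/2)\) in place of
\(r(t)\), defines \(Y_{n-1}\to\Omega Y_n\). The square \eqref{eq:square}
commutes by construction.
\end{construction}

\begin{lemma}\label{lem:bott}
The groups \(\cG_8,\dots,\cG_{16}\) are those of \eqref{eq:tower}, and
\(\cG_7=U(8)\). For \(n-5\le k\le14\), one has
\(\pi_kY_n\cong\pi_{k-n+9}O\), and for \(n\ge9\) the map
\(\pi_{k-1}Y_{n-1}\to\pi_kY_n\) is bijective.
\end{lemma}

\begin{proof}
The operators \(I_m=\gamma_{16}\gamma_{15}\cdots\gamma_{17-m}\),
\(1\le m\le9\), are anticommuting orthogonal complex structures, and
\(\cG_n\) is the centralizer of \(I_1,\dots,I_{16-n}\). These
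centralizers are listed in \cite[\S24]{Milnor}. Put \(m=17-n\). Then
\(Y_n\) is the \(\cG_n\)-orbit of \(I_m\), and \(Y_{n-1}\) is the
\(\cG_{n-1}\)-orbit of \(I_{m+1}=I_m\gamma_{n-1}\). After the deformation
used in Lemma~\ref{lem:suspension}, our map sends \(I\in Y_{n-1}\) to the
path \(I_m\cos t-I\sin t\). This is Bott's inclusion of the minimal
geodesics from \(I_m\) to \(-I_m\). By Bott's theorem
\cite[\S24]{Milnor}, it induces isomorphisms on homotopy groups in the
limit over the modules \(V^{\oplus N}\).

Formula \eqref{eq:bott-map} commutes with the stabilization
\(g\mapsto g\oplus1\). All the groups \(\cG_n\) have their stable
homotopy groups through degree \(14\), and by the five lemma so do the
quotients \(Y_n\). Finally \(Y_9=O(16)\).
\end{proof}

\begin{proposition}\label{prop:quotients}
For \(n\ge8\), the space \(X_n\) is \((n-3)\)-connected. For
\(8\le n\le16\), the map \(\rho_n\) is bijective on \(\pi_k\) whenever
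\(n-5\le k\le\min(n+4,14)\).
\end{proposition}

\begin{proof}
Recall that \(\pi_4O,\dots,\pi_{14}O\) are
\(0,0,0,\Z,\Z/2,\Z/2,0,\Z,0,0,0\). We have \(\widetilde K_8=\Spin(16)\)
and \(\widetilde K_7=SU(8)\). Their maps to \(O(16)\) and \(U(8)\) are
nontrivial, hence are coverings of \(SO(16)\) and \(SU(8)\). Both are
bijective on \(\pi_k\) for \(k\ge2\), so \(\rho_8\) is bijective for
\(k\ge3\). The space \(X_8=\Spin(16)/SU(8)\) is \(2\)-connected, and
Lemma~\ref{lem:bott} shows that it is \(5\)-connected.

Lemma~\ref{lem:suspension} now gives the connectivity for all \(n\).
Together with Lemma~\ref{lem:bott} and \eqref{eq:square}, it gives the
inductive step for \(\rho_n\) when \(k\le2n-7\). The pairs \((n,k)\) not
covered are \((9,12)\), \((9,13)\), and \((10,14)\). For each of them
\(\pi_kY_n=0\), so we must show that \(\pi_kX_n=0\).

The group \(\pi_{12}X_9\) is a quotient of \(\pi_{11}X_8=0\). The space
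\(X_9\) covers the real affine Grassmannian of split \(E_8\). By
Quillen's theorem \cite{Mitchell}, that Grassmannian is homotopy
equivalent to \(\Omega(E_8^{\mathrm{cpt}}/K_8)\), where
\(E_8^{\mathrm{cpt}}\) is the compact form. Since
\(\pi_{14}E_8^{\mathrm{cpt}}=0\) \cite{BS} and \(\pi_{13}\Spin(16)=0\),
we obtain \(\pi_{13}X_9=0\). Finally \(\pi_{14}X_{10}\) is a quotient of
this last group.
\end{proof}

\begin{theorem}\label{thm:integral}
For \(8\le n\le16\) and \(n-5\le k\le13\), the spinor representation
induces an isomorphism \(\pi_kK_n\cong\pi_k\cG_n\). Formula
\eqref{eq:homotopy} holds, and the groups \(\pi_kK(E_n)\) are as follows.
\[
\begin{array}{c|ccccccc}
\toprule
n&\pi_7&\pi_8&\pi_9&\pi_{10}&\pi_{11}&\pi_{12}&\pi_{13}\\
\midrule
8&\Z&\Z/2&\Z/2&0&\Z&0&0\\
9&\Z^2&(\Z/2)^2&(\Z/2)^2&0&\Z^2&0&0\\
10&\Z&\Z/2&\Z/2&0&\Z&0&0\\
11&\Z&0&\Z&0&\Z&0&\Z\\
12&\Z&0&0&0&\Z&\Z/2&\Z/2\\
13&\Z&0&0&0&\Z^2&(\Z/2)^2&(\Z/2)^2\\
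14&\Z&0&0&0&\Z&\Z/2&\Z/2\\
15&\Z&0&0&0&\Z&0&\Z\\
\ge16&\Z&0&0&0&\Z&0&0\\
\bottomrule
\end{array}
\]
\end{theorem}

\begin{proof}
The case \(n=8\) was treated above. For the inductive step, compare
\[
 \pi_{k+1}X_n\to\pi_kK_{n-1}\to\pi_kK_n\to\pi_kX_n\to\pi_{k-1}K_{n-1}
\]
with the sequence for \(\cG_{n-1}\subset\cG_n\). The second and fifth
comparison maps are bijective by induction. The fourth is bijective by
Proposition~\ref{prop:quotients}. So is the first, except for
\((n,k)=(9,13)\), where its target \(\pi_{14}O(16)\) is zero. The five
lemma proves the first assertion.

By the connectivity of \(X_n\), the map \(\pi_kK_{n-1}\to\pi_kK_n\) is
bijective for \(n\ge\max(9,k+4)\). This gives \eqref{eq:homotopy}. The
table lists stable homotopy groups of \(O\), \(U\), and \(Sp\).
\end{proof}

\begin{remark}
For \(k\le6\) we recover \cite[Theorem~3.3]{Koehl}; in particular
\(\pi_4K_{10}=0=\pi_4SO(32)\). The proof given there also lists
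\(\pi_7X_9\) as zero, by comparison with the cells of a sphere. However,
there are two minimal coset representatives of length seven, and both
Proposition~\ref{prop:quotients} and Quillen's theorem give
\(\pi_7X_9=\Z\). The statement of that theorem is unaffected, because
\(\pi_6K_8=0\).
\end{remark}

\section{The rational homotopy type for \texorpdfstring{\(E_n\)}{En}}
\label{sec:En}

Let \(n\ge8\) and \(W=W_n\). Every \(P_c\) is conjugate to some \(W_J\),
where \(J\) consists of isolated nodes and at most one further component,
called the \emph{core}. The possible cores are
\[
 D_{2m}=\{0,2,3,\dots,2m\}\ (m\ge2),\quad
 E_7=\{0,\dots,6\},\quad E_8=\{0,\dots,7\}.
\]
If \(l\) is the last node of the core, the isolated nodes are at least
\(l+2\). We write \([a,\infty)\) for the set of nodes \(i\ge a\), and
\(\Delta^i=\Delta_n-\{i\}\). The sets \(\Delta^0,\Delta^2,\Delta^3,\Delta^4\)
are spherical.

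\begin{lemma}\label{lem:reflections}
For such a subset \(J\), the subgroup of \(W\) fixing every simple root
of \(J\) is generated by reflections.
\end{lemma}

\begin{proof}
Order the simple roots of \(J\). A \emph{position} is an ordered tuple of
simple roots conjugate to this tuple. By \cite{Deodhar,BH}, an element
carrying one position to another is a product of elementary moves
\(w_{J'\cup\{i\}}w_{J'}\). Here \(J'\) is the set of currently occupied
nodes, \(J'\cup\{i\}\) is spherical, and \(w_L\) is the longest element
of \(W_L\).

Call two elements with the same initial and final positions
\emph{equivalent} if they differ by a product of reflections fixing the
initial position. This relation is compatible with composition. By
Steinberg's fixed-point theorem for finite reflection groups,
\begin{itemize}
\item[\((*)\)] if a spherical set \(L\) contains two positions, then all
elements of \(W_L\) carrying the first to the second are equivalent.
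\end{itemize}
We must show that every closed path of moves is equivalent to the
identity. We may start it at any position. By \((*)\) we discard the
moves that fix their position. For a remaining move, the component of
\(i\) in \(J'\cup\{i\}\) has type \(A_2\), \(A_3\), or \(D_{2m+1}\).
Accordingly the move slides an isolated root to a neighbouring node,
exchanges two isolated roots, or induces an automorphism of the core. We
repeatedly use that a Weyl group of type \(A\) is transitive on ordered
tuples of orthogonal roots of a given length.

Suppose first that there is a core. Let \(L\) be the core, with the node
\(1\) added if the core is \(D_4\). A closed path with no move at
\(i=l+1\) lies in the spherical set \(L\cup[l+2,\infty)\), so \((*)\)
applies. A move at \(l+1\) requires a core of type \(D\) and requires
that \(l+2\) be unoccupied. Between two successive such moves, the slides
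and exchanges lie in \([l+2,\infty)\) and commute with the moves at
\(1\). By \((*)\), their product can be replaced by an element supported
in \([l+3,\infty)\). Starting the path just before a move at \(l+1\), we
obtain a closed path in the spherical set
\(L\cup\{l+1\}\cup[l+3,\infty)\).

Suppose next that there is no core, that \(n\) is odd, and that all the
nodes \(0,4,6,\dots,n-1\) are occupied. Every move preserves this
property. The only slide is between \(1\) and \(2\). While \(2\) is
occupied, all exchanges take place at nodes \(i\ge5\) and commute with
this slide. Starting at a position that avoids \(2\), the slides cancel
in pairs, and the path lies in \(\Delta^2\).

In the remaining case we assign to each position \(f\) an element
\(\tau_f\) carrying it into \(\Delta^0\). If \(0\) is unoccupied, put
\(\tau_f=1\). Otherwise, first vacate \(2\), if necessary, by sliding to
\(1\). Then vacate \(4\), if necessary, by slides in \([4,\infty)\); this
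is possible because the preceding case has been excluded. Finally apply
the slide \(\sigma\) from \(0\) to \(3\). By \((*)\) for \(\Delta^0\), it
suffices to show, for each move \(g:f\to f'\), that
\(g'=\tau_{f'}g\tau_f^{-1}\) is equivalent to an element of
\(W_{\Delta^0}\).

If \(0\) is unoccupied in both positions, then \(g'=g\in W_{\Delta^0}\).
If \(g\) is a slide between \(0\) and \(3\), then \(g'=1\). If \(g\)
exchanges \(0\) and \(4\), then \(g'\) and its end positions lie in
\(\Delta^2\). These positions agree at the node \(1\), so they are
conjugate within \(\Delta^2-\{0\}\), and \((*)\) applies. If \(g\)
exchanges \(0\) and \(2\), argue in the same way with \(\Delta^4\); the
end positions differ only in \(\{1,2,3\}\). Finally, suppose that \(g\)
fixes a root at \(0\). Then \(g'=\sigma h\sigma^{-1}\), where
\(h\in W_{\Delta^3}\) joins two positions that avoid \(2,3,4\) and agree
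at \(0,1\). By \((*)\), the element \(h\) is equivalent to one supported
in \([5,\infty)\), and that element commutes with \(\sigma\).
\end{proof}

\begin{theorem}\label{thm:formal}
For \(n\ge8\), the space \(BK_n\) is formal. Its rational cohomology is
the reduced, evenly graded ring \(R=\lim_JH^*(BK_J;\Q)\), and additively
\[
 H^*(BK_n;\Q)\cong\bigoplus_{[c]}\cE_c^{\,C_W(c)}.
\]
\end{theorem}

\begin{proof}
The pointwise stabilizer of the roots of \(P_c\) is normal of finite
index in \(C_W(c)\). By Lemma~\ref{lem:reflections} it is generated by
reflections. It is therefore a Coxeter group \cite{Dyer}, possibly of
infinite rank, and is rationally acyclic. In simply laced type the root
subgroups of orthogonal real roots commute, so this stabilizer acts
trivially on \(\cE_c\). Hence \(H^s(C_W(c);\cE_c)=0\) for \(s>0\). Apply
Theorem~\ref{thm:all-degree} and Lemma~\ref{lem:collapse}.
\end{proof}

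Put \(h_r(q)=\prod_{i=1}^r(1-q^{2i})^{-1}\) and
\(g(q)=\prod_{i=2}^8(1-q^i)^{-1}\), and define
\begin{align*}
 d_2&=q^8h_4,&
 d_m&=\tfrac12q^{2m^2}\bigl(h_m(q)^2+(-1)^mh_m(q^2)\bigr)\quad(m\ge3),\\
 e_8&=\frac{q^{64}h_7}{1-q^8},&
 e_7&=\tfrac12q^{35}\bigl(g(q)-g(-q)\bigr).
\end{align*}

\begin{corollary}\label{cor:series}
For \(n=2\nu\ge8\),
\begin{equation}\label{eq:series}
 \sum_j\dim H^{2j}(BK_n;\Q)\,q^j
 =h_\nu+\sum_{m=2}^{\nu-1}d_mh_{\nu-m-1}+(e_7+e_8)h_{\nu-4}.
\end{equation}
\end{corollary}

\begin{proof}
The slides and the elements \(\tau_f\) in Lemma~\ref{lem:reflections}
show that a class is determined by its core and its number \(k\) of
isolated nodes. The bounds are \(k\le\nu\) without a core,
\(k\le\nu-m-1\) for \(D_{2m}\), and \(k\le\nu-4\) for \(E_7\) and \(E_8\).

Every diagram automorphism of \(J\) is induced by \(W\). Indeed, the
isolated roots can be permuted inside a chain of type \(A\). For a core
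of type \(D\), the chain \([l+2,\infty)\) has an even number of nodes, so
\(l+2\) can be vacated and all core moves are available. The Cartan
determinant \(9-n\) is odd, so \(M\) induces every sign character of the
root lattice. Thus \(K_c\) and the lifts of \(C_W(c)\) induce the full
group of automorphisms of \(\fg_c\) commuting with \(\theta\).

We take invariants in \eqref{eq:module} factor by factor. The isolated
nodes give the symmetric polynomials in \(x_1^2,\dots,x_k^2\) divisible
by their product. Their series is \(q^{2k}h_k\), and
\(\sum_{k\le r}q^{2k}h_k=h_r\).

For \(D_{2m}\), \(m\ge3\), the group acts as \(O(2m)\wr\Z/2\). The
Pfaffian is \(\prod_{i,j}(a_i^2-b_j^2)\), and the exchange of factors
multiplies it by \((-1)^m\). This gives \(d_m\). For \(D_4\), the group
permutes the four factors of \(\fk=\mathfrak{su}(2)^4\) by \(S_4\). The
Pfaffian \(\prod(x_1\pm x_2\pm x_3\pm x_4)\) is invariant, which gives
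\(d_2\). For \(E_7\), one has \(\fk=\mathfrak{su}(8)\), the Pfaffian has
polynomial degree \(35\), and the outer automorphism acts by \(-1\) on a
Cartan subalgebra. This gives \(e_7\). For \(E_8\) the group is connected,
with \(\fk=\mathfrak{so}(16)\) and a Pfaffian of degree \(64\), which
gives \(e_8\).
\end{proof}

\begin{theorem}\label{thm:hyperbolic}
The vector space \(\pi_*K(E_n)\otimes\Q\) is finite-dimensional for
\(n\le9\) and infinite-dimensional for \(n\ge10\).
\end{theorem}

\begin{proof}
For \(n\le8\) the group is a compact Lie group. For \(n=9\), the quotient
\(X_9\) covers a space equivalent to \(\Omega(E_8^{\mathrm{cpt}}/K_8)\),
so the total rank is again finite.

Let \(n\ge10\). By formality, the minimal model of \(BK_n\) is that of
the evenly graded ring \(R\). The number of its generators is the sum of
the deviations of \(R\). By Gulliksen's theorem \cite{Gulliksen}, this
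sum is finite only if \(R\) is a complete intersection. We show that
\(R\) is not even Cohen--Macaulay.

Let \(c_D\) have type \(D_{2m}\), with \(m=\lfloor(n-1)/2\rfloor\ge4\).
Let \(c_E\) have core \(E_8\) and \(\lfloor n/2\rfloor-4\) isolated
nodes. Both are maximal: a parabolic subsystem \(D_{2m}\) with \(m\ge4\)
lies in no core of type \(E\), and neither class admits a further
isolated node. By Corollary~\ref{cor:strata} they give components of
dimensions \(2\lfloor(n-1)/2\rfloor\) and \(\lfloor n/2\rfloor+4\). These
differ unless \(n=12\), whereas a connected graded Cohen--Macaulay ring
is equidimensional.

For \(n=12\), the list of classes in Corollary~\ref{cor:series} shows that
every class lies below \(c_D\) or \(c_E\). A class below both has no core
or has core \(D_4\) or \(D_6\), so its rank is at most eight. The variety
thus has exactly two components, both of dimension ten, and they meet in
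codimension at least two. Hartshorne's connectedness theorem
\cite{Hartshorne} excludes this for a Cohen--Macaulay ring.
\end{proof}

\subsection{Low-degree checks}

For \(n=8\), formula \eqref{eq:series} must equal \(h_7/(1-q^8)\), the
series of \(B\Spin(16)\). Expanded in powers of \(q^2\), both expressions
begin with the coefficients
\[
 1,\ 1,\ 2,\ 3,\ 6,\ 8,\ 13,\ 18,\ 27,\ 36,\ 51,\ 67,\ 92.
\]
For odd \(n\), the sum of the simple roots \(0,4,6,\dots,n-1\) pairs
evenly with every coroot. The product of the corresponding
\((n-1)/2\) Euler classes is therefore invariant under \(M\), and it is
also invariant under the exchanges. It contributes a class to
\(H^{n-1}(BK_n;\Q)\). For \(n=9,11,13,15\), this matches the additional
copy of \(\Z\) in \(\pi_{n-2}K_n\), found independently in
Theorem~\ref{thm:integral}.

\begin{remark}\label{rem:sharp}
For \(n=10\), the series \eqref{eq:series} begins
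\(1+q^2+2q^4+3q^6+6q^8\). By Theorem~\ref{thm:integral}, the minimal
model of \(BK_{10}\) has one generator in each of the degrees \(4,8,12\),
and no other generator of degree at most \(14\). These generators give
only four monomials of degree \(16\). Hence \(\pi_{15}K(E_{10})\) has
rank at least two, whereas \(\pi_{15}SO(32)=\Z\). The upper bound in
Theorem~\ref{thm:integral} can therefore be raised by at most one.
\end{remark}

\end{document}
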